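# Rigidity and universality for countable Hausdorff spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit countable, second-countable Hausdorff spaces whose only continuous self-maps are the constants and the identity. Using them, we determine which countable Hausdorff spaces embed in a countable Hausdorff space with this rigidity property: the only obstruction is a nonconstant continuous map from the Kirch space. We also determine the homeomorphism groups and the monoids of nonconstant self-maps of countable Hausdorff spaces. Finally, we show that homeomorphism of countable second-countable Hausdorff spaces is a complete analytic equivalence relation.

## 1. Introduction

A space is *strongly rigid* if every continuous self-map is constant or the identity. It is *Urysohn* if distinct points have disjoint closed neighbourhoods.

### Previous results

Without a bound on cardinality, the theory is classical.

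- De Groot [dG] showed that every group is the homeomorphism group of a metric space.
- Cook [Co] constructed a strongly rigid metric continuum.
- Trnková [Tr] showed that every monoid is the monoid of nonconstant continuous self-maps of a metric space. See [PT] for the extension to categories.
- Every Hausdorff space is a closed subspace of a strongly rigid Hausdorff space; see Tzannes [Tz].

For countable Hausdorff spaces, even the existence of an infinite strongly rigid space was settled only recently. Kannan and Rajagopalan [KR] obtained one under a set-theoretic hypothesis. Banakh and Stelmakh [BS], and independently Hart [Ha], obtained one in ZFC. The Hausdorff examples of [BS] rest on Rudin–Keisler incomparable ultrafilters and have no nontrivial convergent sequences. I know of no earlier first-countable example.

On the classification side, Gao [Ga] showed that homeomorphism of countable spaces, even metric ones, is strictly more complex than isomorphism of countable graphs.

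### New results

**Theorem A.** *There are countably infinite, connected, second-countable Hausdorff spaces $B_1,B_2,\dots$ and $L_1,L_2,\dots$ such that every nonconstant continuous map $B_i\to B_j$ or $L_i\to L_j$ is an identity map (in particular, $i=j$). In $B_j$, any two nonempty open sets have intersecting closures. The spaces $L_j$ are Urysohn.*

The construction is explicit and uses no ultrafilters. "Urysohn" cannot be improved to "regular" or "functionally Hausdorff", since infinite countable spaces with those properties are disconnected.

The *Kirch space* $\mathbb K$ is $\mathbb N=\{1,2,\dots\}$ with the topology generated by the nonzero residue classes modulo primes. It is second countable, Hausdorff, connected and locally connected [Ki].

**Theorem B.** *For a countable Hausdorff space $V$, the following are equivalent.*

1. *$V$ embeds in a strongly rigid countable Hausdorff space.*
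2. *Every continuous map $\mathbb K\to V$ is constant.*

*If these hold, the embedding can be taken closed. If moreover $V$ is second countable, the ambient space can be taken second countable.*

A category is *represented* by a class of spaces if there is a functor $X$ into that class which maps each $\operatorname{Hom}(\mathsf a,\mathsf b)$ bijectively onto the set of nonconstant continuous maps $X(\mathsf a)\to X(\mathsf b)$.

**Theorem C.**

1. *A category with at most $2^{\aleph_0}$ objects is represented by countable Hausdorff spaces if and only if it has a faithful functor to countable sets.*
2. *A monoid is isomorphic to the monoid of all nonconstant continuous self-maps of a countable Hausdorff space if and only if it embeds in $\mathbb N^{\mathbb N}$.*
3. *A group is isomorphic to the homeomorphism group of a countable Hausdorff space if and only if it embeds in $\operatorname{Sym}(\mathbb N)$.*

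*The spaces can always be taken connected and Urysohn. They can also be taken second countable for countable monoids and groups, closed submonoids of $\mathbb N^{\mathbb N}$, and closed subgroups of $\operatorname{Sym}(\mathbb N)$.*

An analytic equivalence relation is *complete* if every analytic equivalence relation is Borel reducible to it.

**Theorem D.** *Homeomorphism of countable second-countable spaces is a complete analytic equivalence relation. This remains true for connected Urysohn spaces.*

The topology in Section 3 adapts Bing's construction [Bi]. Its rigidity comes from the geometry of the rational projective plane. Replacing the edges of a graph by rigid spaces is the method of de Groot and Trnková. Repeatedly attaching spaces whose two marked points cannot be separated by maps to a given target is in the spirit of Herrlich [He].

## 2. Linked tuples

Regular spaces are assumed $T_1$. Countable regular spaces are zero-dimensional, so their connected subsets have at most one point.

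A tuple $(x_1,\dots,x_k)$ in a space is *linked* if $\bigcap_i\overline{U_i}\neq\emptyset$ for all open $U_i\ni x_i$. Continuous maps preserve linked tuples. A space in which all pairs are linked is connected.

**Lemma 2.1.** *Let $X$ be Hausdorff, let $F\subseteq X$ be finite, and let $X\setminus F$ be the disjoint union of open sets $G$ and $H$. Then no point of $G$ is linked to a point of $H$.*

*Proof.* A point of $G$ has an open neighbourhood $U\subseteq G$ whose closure misses $F$. Then $\overline U\subseteq G$, whereas $\overline H\cap G=\emptyset$. ∎

For Urysohn spaces we need a weaker notion. Put
$$A^*=\{z:\text{every closed neighbourhood of }z\text{ meets }\overline A\}.$$
Then $f[A^*]\subseteq f[A]^*$ for every continuous $f$. A tuple is *weakly linked* if $\bigcap_i U_i^*\ne\emptyset$ for all open $U_i\ni x_i$. Continuous maps preserve weakly linked tuples.

## 3. Proof of Theorem A

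### 3.1. Generic collinear triples

Let $P$ be the real projective plane, with a compatible metric $d\le 1$, and let $P_0$ be its set of rational points. Let $T\subseteq P^3$ be the compact set of collinear triples, with repetitions allowed. Give $T$ the maximum metric.

Partition $\mathbb N$ into infinite sets $I_{jk}$, where $j\in\mathbb N$ and $k\in\{0,1,2,3\}$. Choose reals
$$m_n,\ c_n,\ u_{n1},\ u_{n2},\ u_{n3}\qquad(n\in\mathbb N)$$
that are jointly algebraically independent over $\mathbb Q$, such that the quintuples indexed by each $I_{jk}$ are dense in $\mathbb R^5$. For example, add suitable rationals to the numbers $e^{\sqrt p}$, $p$ prime, which are algebraically independent by the Lindemann–Weierstrass theorem.

The $n$-th quintuple determines the collinear triple with entries
$$(u_{ni},\,m_nu_{ni}+c_n)\in\mathbb R^2\subseteq P,\qquad i=1,2,3.$$
Let $W_{jk}$ be the set of these triples for $n\in I_{jk}$. Each $W_{jk}$ is dense in $T$. Put
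$$W_j=\bigcup_kW_{jk},\qquad W=\bigcup_jW_j,\qquad \Omega=P_0\sqcup W.$$
Define the *shadow* of an element of $\Omega$ by $\sigma(q)=\{q\}$ for $q\in P_0$ and $\sigma(t)=\{t_1,t_2,t_3\}$ for $t\in W$. Every shadow lies in a line.

**Lemma 3.1.**

(a) *Distinct elements of $\Omega$ have disjoint shadows. No entry of a triple in $W$ lies on a rational line.*

(b) *If a line meets the shadows of three distinct elements of $\Omega$, then all three belong to $P_0$.*

(c) *If $g\in\mathrm{PGL}_3(\mathbb Q)$ maps an entry of a triple in $W$ to an entry of a triple in $W$, then $g=\mathrm{id}$.*

*Proof.* Let $a$ be an entry of the $n$-th triple, and let $F$ be the field generated by all the other quintuples. The two coordinates of $a$ are algebraically independent over $F$, so $a$ lies on no line defined over $F$. The shadows of all other elements of $\Omega$ consist of $F$-rational points. This proves (a) and (b).

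The four coordinates of any two distinct entries are algebraically independent over $\mathbb Q$. For entries $i,i'$ of the same triple, this holds because they generate $\mathbb Q(m_n,c_n,u_{ni},u_{ni'})$. Since $g(a)$ is rational over $\mathbb Q(a)$, the hypothesis of (c) forces $g(a)=a$. The coordinates of $a$ are algebraically independent, so the polynomial equations expressing $g(a)=a$ hold identically. ∎

Call a subset of $\Omega$ *thin* if it is the union of a finite set and of the sets $\ell\cap P_0$ for finitely many rational lines $\ell$.

**Lemma 3.2.** *Let $f:P_0\to\Omega$ be a map. Suppose that whenever $q_1,q_2,q_3$ are collinear, some line meets all three shadows $\sigma(f(q_i))$. Then either $f[P_0]$ lies in a thin set, or $f$ is the restriction of an element of $\mathrm{PGL}_3(\mathbb Q)$.*

*Proof.* Define an injection $\iota:\Omega\to P$ by $\iota(q)=q$ and $\iota(t)=t_1$, and put $h=\iota\circ f$. The map $h$ preserves collinearity of triples. This is trivial if two images coincide, and otherwise follows from Lemma 3.1(b).

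Suppose $h[P_0]$ contains no four points in general position. Then it is covered by three lines. By Lemma 3.1, for any line $\ell$ either $\iota^{-1}[\ell]$ has at most two points, or $\ell$ is rational and $\iota^{-1}[\ell]=\ell\cap P_0$. So $f[P_0]$ lies in a thin set.

Now suppose $h(q_1),\dots,h(q_4)$ are in general position. Then so are $q_1,\dots,q_4$, and some $g\in\mathrm{PGL}_3(\mathbb R)$ agrees with $h$ at these points. The map $g^{-1}h$ preserves collinearity. Hence, if two distinct lines are each spanned by fixed points of $g^{-1}h$, their intersection is also fixed. Four rational points in general position generate all of $P_0$ by joins and intersections (the classical Möbius net). Thus $h=g$ on $P_0$.

In particular, $f$ is injective. Every point of $P_0$ belongs to a collinear triple of distinct points of $P_0$, so Lemma 3.1(b) gives $f[P_0]\subseteq P_0$. Therefore $f=g|_{P_0}$. Since $g$ maps a rational frame to a rational frame, $g\in\mathrm{PGL}_3(\mathbb Q)$. ∎

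### 3.2. Bing-type topologies

Let $(E,d)$ be a metric space and $X$ a countable set. Assign to the points $x\in X$ pairwise disjoint, nonempty finite sets $F(x)\subseteq E$ of *feet*. Suppose $D\subseteq X$ is also a dense subset of $E$, and $F(z)=\{z\}$ for $z\in D$. The sets
$$O_\varepsilon(x)=\{x\}\cup\{z\in D:d(z,F(x))<\varepsilon\},\qquad 0<\varepsilon<1,$$
are open neighbourhood bases for a second-countable Hausdorff topology on $X$. The subspace $D$ is dense and has its metric topology.

Density of $D$ in $E$ gives
$$d(F(x),F(y))<\varepsilon\ \Longrightarrow\ y\in\overline{O_\varepsilon(x)}\ \Longrightarrow\ d(F(x),F(y))\le\varepsilon. \tag{1}$$
Also, if a sequence $z_n\in D$ converges to $a$ in $E$, then
$$z_n\to x\text{ in }X\iff a\in F(x). \tag{2}$$

### 3.3. The spaces $B_j$

Let $B_j=P_0\cup W_j$, with $E=P$, $D=P_0$ and $F=\sigma$.

A triple in $B_j$ is linked if and only if some line meets its three shadows. Indeed, such a line gives an element of $T$. Approximating this element by members of $W_j$ and using (1) shows that the triple is linked. Conversely, if $(x_1,x_2,x_3)$ is linked, then (1) shows that the finite set $\sigma(x_1)\times\sigma(x_2)\times\sigma(x_3)$ is at distance zero from the closed set $T$.

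In particular, all pairs are linked, and $B_j$ is connected.

Let $C\subseteq B_j$ be thin. By Lemma 3.1(a), each set $\ell\cap P_0$ with $\ell$ rational is closed. So $C$ is closed, and it is the topological sum of a subspace of $P_0$ and a finite set. Its connected subsets therefore have at most one point.

Let $f:B_i\to B_j$ be continuous. It preserves linked triples, so Lemma 3.2 applies to $f|_{P_0}$. If $f[P_0]$ lies in a thin set $C\subseteq B_j$, then $f[B_i]\subseteq C$ by density, and $f$ is constant.

Otherwise $f=g$ on $P_0$ for some $g\in\mathrm{PGL}_3(\mathbb Q)$. Given $t\in W_i$, choose rational points $q_n\to t_1$ in $P$. By (2), $q_n\to t$ in $B_i$. Hence $g(q_n)\to f(t)$ in $B_j$, and (2) gives $g(t_1)\in\sigma(f(t))$. The point $g(t_1)$ is not rational, so $f(t)\in W_j$. Lemma 3.1 now gives $g=\mathrm{id}$ and $f(t)=t$. Thus $i=j$ and $f$ is the identity.

### 3.4. The spaces $L_j$

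Let $L_j$ have the same underlying set $P_0\cup W_j$. Take $E=P\sqcup T$, with distance $2$ between the summands, and $D=P_0\cup W_{j0}$. For $t\in W_{jk}$ with $k\in\{1,2,3\}$, put $F(t)=\{t,t_k\}$. Call these last points *bridges*.

For each $z\in L_j$ there is $p\in P$ such that every foot of $z$ either equals $p$ or has $p$ as an entry. If $z\in\overline{O_\varepsilon(x)}$, then (1) gives $d(p,\sigma(x))\le\varepsilon$. Consequently,
$$\overline{O_\varepsilon(x)}\cap\overline{O_\delta(y)}\ne\emptyset\ \Longrightarrow\ d(\sigma(x),\sigma(y))\le\varepsilon+\delta. \tag{3}$$
So $L_j$ is Urysohn.

By (3), $y\in O_\varepsilon(x)^*$ implies $d(\sigma(x),\sigma(y))\le\varepsilon$. As in Section 3.3, it follows that the shadows of any weakly linked triple are met by a line.

Conversely, collinear $q_1,q_2,q_3\in P_0$ are weakly linked. Given $\varepsilon$, choose $t\in W_{j0}$ at distance less than $\varepsilon$ from $(q_1,q_2,q_3)$. For each $\delta$ and $k\in\{1,2,3\}$, a bridge in $W_{jk}$ close enough to $t$ lies in $\overline{O_\delta(t)}\cap\overline{O_\varepsilon(q_k)}$. Thus $t\in\bigcap_kO_\varepsilon(q_k)^*$.

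The closure of $P_0$ consists of $P_0$ and the bridges. Every closed neighbourhood of a point of $W_{j0}$ contains a bridge. Hence
$$P_0^*=L_j. \tag{4}$$
A clopen set $C$ satisfies $C^*=C$. Since all pairs in $P_0$ are weakly linked, $P_0$ lies in $C$ or in its complement. By (4), $L_j$ is connected.

Let $f:L_i\to L_j$ be continuous. Again Lemma 3.2 applies. By (1) and Lemma 3.1(a), each point outside a thin set $C\subseteq L_j$ has a closed neighbourhood missing $C$. So $C^*=C$, and, as before, connected subsets of $C$ have at most one point. If $f[P_0]\subseteq C$, then (4) shows that $f$ is constant.

Otherwise $f=g$ on $P_0$ for some $g\in\mathrm{PGL}_3(\mathbb Q)$. Apply the last argument of Section 3.3 to the foot $t_k$ of each bridge $t\in W_{ik}$. It gives $g=\mathrm{id}$, $f(t)=t$ and $i=j$. Thus $f$ fixes $\overline{P_0}$ pointwise.

If $f(z)\ne z$, choose open $U\ni z$ and $U'\ni f(z)$ with disjoint closures and $f[U]\subseteq U'$. By (4), $\overline U$ contains a fixed point of $f$, which must also lie in $\overline{U'}$. This is impossible, so $f$ is the identity. Theorem A is proved. ∎

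## 4. Attaching spaces at pairs of points

A *type* is a countable Hausdorff space with two distinct *terminals* $z^0,z^1$ and fixed disjoint open neighbourhoods $N^0\ni z^0$ and $N^1\ni z^1$.

Let $S$ be a countable Hausdorff space and $(Z_\tau)$ a countable family of types. For each $\tau$, take a set of pairs $(s^0,s^1)$ of distinct points of $S$. At each such pair attach a copy of $Z_\tau$, identifying $z^i_\tau$ with $s^i$. Call the resulting set $S^+$. The *interior* of an attached copy $Z$ is $Z^\circ=Z\setminus S$.

Consider systems $A=(A^i_\tau)$ of open sets with $z^i_\tau\in A^i_\tau\subseteq N^i_\tau$, such that $A^i_\tau=N^i_\tau$ for all but finitely many $\tau$. For open $U\subseteq S$, let $U[A]$ consist of $U$ together with the set $A^i_\tau$ in every copy of $Z_\tau$ whose $i$-th terminal lies in $U$. Then
$$U[A]\cap S=U,\qquad U[A]\cap U'[A']=(U\cap U')[A\cap A'],\qquad \emptyset[A]=\emptyset. \tag{5}$$
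The sets $U[A]$ and the open subsets of interiors form a base for a topology on $S^+$.

**Lemma 4.1.** *The space $S^+$ is countable and Hausdorff. The space $S$ and all attached copies are closed subspaces with their original topologies. If $S$ and all types are second countable, so is $S^+$.*

*Proof.* Points of $S$ are separated using (5). Interior points are separated within interiors. A point in the interior of a copy of $Z_\tau$ has a neighbourhood disjoint from $S[A]$ when $A^0_\tau,A^1_\tau$ are small enough.

The complement of $S$ is a union of interiors. The complement of a copy $Z$ is the union of the other interiors and $(S\setminus Z)[N]$. The traces of the basic sets on $S$ and on $Z$ are bases for their original topologies. For the last assertion, choose $U$ and the finitely many modified sets $A^i_\tau$ from countable bases. ∎

**Lemma 4.2.** *Suppose $S$ is regular, the types are distinct spaces $L_j$, and in each type $N^0$ and $N^1$ have disjoint closures. Then $S^+$ is Urysohn. Every nonconstant continuous map $L_j\to S^+$ is the canonical map onto an attached copy of $L_j$.*

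*Proof.* We use two observations.

(i) Since the types are Urysohn, each $x\in Z^\circ$ has an open neighbourhood $O$ such that $\overline O\subseteq Z^\circ$ and $\overline O\cap\overline{S[A]}=\emptyset$ for some $A$.

(ii) If $U\subseteq S$ is clopen, then $\overline{U[N]}$ consists of $U$ and the sets $\overline{N^i_\tau}$ in the copies whose $i$-th terminal lies in $U$.

Since $S$ is zero-dimensional, (ii) separates any two points of $S$ by closed neighbourhoods. The other pairs are separated by (i) and the Urysohn property of the types. So $S^+$ is Urysohn. The same observations give $S^*=S$ and $Z^*=Z$ for every copy $Z$.

In (i) we have $O^*\subseteq Z^\circ$, whereas $(S^+\setminus Z)^*$ misses $Z^\circ$. Thus no point of $Z^\circ$ is weakly linked to a point outside $Z$.

Let $f:L_j\to S^+$ be continuous and nonconstant. All pairs in $f[P_0]$ are weakly linked, so $f[P_0]$ lies in $S$ or in one copy. By (4), the same holds for $f[L_j]$. It cannot lie in the zero-dimensional space $S$. Theorem A finishes the proof. ∎

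## 5. Proof of Theorem B

### 5.1. The Kirch space is a universal target

**Lemma 5.1.** *Let $D\subseteq\mathbb K$ contain arbitrarily long intervals, and let $X$ be a countable Hausdorff space. Every injection from a finite subset of $X$ into $D$ extends to a continuous injection $\varphi:X\to D$.*

*Proof.* We may assume that $X=\{x_1,x_2,\dots\}$ is infinite and that $\varphi$ is given on $x_1,\dots,x_r$, with $r\geq1$. List all primes as $p_r,p_{r+1},\dots$.

Suppose $\varphi(x_1),\dots,\varphi(x_n)$ are defined, where $n\ge r$. Choose pairwise disjoint open neighbourhoods $U_{ni}\ni x_i$ for $i\le n$. Let $h_n:X\to\mathbb Z/p_n\mathbb Z$ equal $\varphi(x_i)\bmod p_n$ on $U_{ni}$, and $0$ outside these sets. By the Chinese remainder theorem, there is an unused value $\varphi(x_{n+1})\in D$ with
$$\varphi(x_{n+1})\equiv h_m(x_{n+1})\pmod{p_m}\qquad(r\le m\le n).$$

The resulting injection satisfies $\varphi(x)\equiv h_n(x)\pmod{p_n}$ for all $x$ and $n$. So the preimage of a nonzero class modulo $p_n$ is a union of sets $U_{ni}$, and is open. ∎

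**Proof of (1)⇒(2).** Suppose $V\subseteq X$, where $X$ is countable Hausdorff, and $g:\mathbb K\to V$ is continuous with $g(m)\ne g(n)$. Lemma 5.1 gives a continuous $\varphi:X\to\mathbb K$ with $\varphi(g(m))=n$ and $\varphi(g(n))=m$. Then $g\circ\varphi:X\to X$ interchanges two points, so $X$ is not strongly rigid. ∎

### 5.2. An auxiliary space

From now on assume (2). Replacing $V$ by a two-point discrete space if necessary, we may assume $|V|\ge2$.

**Lemma 5.2.** *There is a countable Hausdorff space $Y$ with distinct points $y^0,y^1$ such that:*

- (Y1) *every continuous $f:Y\to V$ satisfies $f(y^0)=f(y^1)$;*
- (Y2) *every continuous map $B_j\to Y$ is constant.*

*If $V$ is second countable, $Y$ can be taken second countable.*

*Proof for second-countable $V$.* Consider trees $\Theta\subseteq\mathbb N^{<\mathbb N}$ whose unique node of length one is $y^1=\langle1\rangle$. Put $y^0=\emptyset$. Define $\lambda:\Theta\to\mathbb K$ by $\lambda(t)=|t|+1$.

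Let $Y_\Theta$ be $\Theta$ with the topology generated by the cones $\{s:s\supseteq t\}$ and the sets $\lambda^{-1}[U]$, for $U$ open in $\mathbb K$. This space is second countable. It is Hausdorff, because $\lambda$ separates nodes of different lengths and cones separate nodes of equal length.

Let $\mathcal A$ be the set of those trees for which some continuous $f:Y_\Theta\to V$ has $f(y^0)\ne f(y^1)$. Using countable bases of $V$ and $\mathbb K$, continuity is a Borel condition on $(\Theta,f)$. So $\mathcal A$ is analytic.

Suppose $\Theta$ has an infinite branch $\beta$. Then $n\mapsto\beta|(n-1)$ is a continuous map $\mathbb K\to Y_\Theta$: the preimage of a cone is empty or cofinite, and the preimage of $\lambda^{-1}[U]$ is $U$. Its range contains $y^0$ and $y^1$, so (2) gives $\Theta\notin\mathcal A$.

Thus $\mathcal A$ consists of well-founded trees. The set of well-founded trees is not analytic [Ke, 27.1], and requiring a stem of length one does not change this. Hence some well-founded $\Theta$ lies outside $\mathcal A$.

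The space $Y=Y_\Theta$ satisfies (Y1). Every nonempty subset of $Y$ has a node with no proper extension in that subset, and this node is isolated in the subset. So connected subsets of $Y$ have at most one point, which gives (Y2).

*Proof for arbitrary $V$.* Let $\mathcal F$ be the set of all functions $f:\mathbb N\to V$ with $f(1)\ne f(2)$. Choose pairwise almost disjoint sets $D_f\subseteq\mathbb N$, for $f\in\mathcal F$, each containing arbitrarily long intervals. To obtain continuum many such sets, take disjoint intervals $J_s$ of length $|s|+1$, indexed by finite binary words, and form their unions along branches.

The restriction of $f$ to the subspace $D_f\cup\{1,2\}$ of $\mathbb K$ is discontinuous. Otherwise we could compose it with a continuous map $\mathbb K\to D_f\cup\{1,2\}$ fixing $1$ and $2$, given by Lemma 5.1, and contradict (2). By first countability, there are a point $x_f$ and an infinite set $A_f\subseteq D_f$ converging to $x_f$ in $\mathbb K$, such that
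$$f(x_f)\notin\overline{f[A_f]}.$$

Choose a free ultrafilter $\mathcal U_f$ containing $A_f$. Let $Y$ be $\mathbb N$ with the topology generated by the Kirch topology and the filter $\bigcap_f\mathcal U_f$. Put $y^0=1$ and $y^1=2$. Each $\mathcal U_f$ still converges to $x_f$ in $Y$, so $x_f$ lies in the closure of $A_f$. Thus no $f\in\mathcal F$ is continuous on $Y$, proving (Y1).

Every infinite $C\subseteq Y$ has an infinite subset that belongs to no $\mathcal U_f$, and is therefore closed. If all the sets $C\cap A_f$ are finite, take $C$ itself. Otherwise split some infinite $C\cap A_f$ into two infinite parts and take one outside $\mathcal U_f$. By almost disjointness, it belongs to none of the other ultrafilters.

It follows that convergent sequences in $Y$ are eventually constant. So continuous maps from first-countable spaces to $Y$ are locally constant, which gives (Y2). ∎

### 5.3. The rigid extension

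Regard $Y$ as a type with terminals $y^0,y^1$, and each $B_j$ as a type with any two terminals.

Put $X_0=V$, and call $V$ the *piece* of level $0$. Given $X_n$, form $X_{n+1}=X_n^+$ as follows. For every piece $Z$ of level $n$ and every pair of distinct points of $Z$, attach at that pair one copy of $Y$ and one of the spaces $B_j$. These are pieces of level $n+1$, the *children* of $Z$. Use each index $j$ at most once in the entire construction. This is possible if we reserve infinitely many indices for each level.

Let $X=\bigcup_nX_n$. For $U$ open in some $X_n$, put
$$\widetilde U=U\cup U[N]\cup U[N][N]\cup\cdots.$$
By (5) and Lemma 4.1, these sets form a base for a Hausdorff topology on $X$ that induces the given topology on each $X_n$. If $V$ and $Y$ are second countable, it suffices to take $U$ from countable bases of the $X_n$. In that case $X$ is second countable.

Say that a piece is *below* $Z$ if it is $Z$ or a descendant of $Z$. For a piece $Z\ne V$ with terminals $a,b$, let $G_Z$ be the union of the interiors of the pieces below $Z$. Put $H_Z=X\setminus(G_Z\cup\{a,b\})$.

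**Claim 1.** *The sets $G_Z$ and $H_Z$ are open.*

By induction on the level, pieces below $Z$ lie in $G_Z\cup\{a,b\}$, and all other pieces miss $G_Z$. Let $m$ be the level of $Z$. A piece of level greater than $m$ with a terminal in $G_Z$ therefore has its interior in $G_Z$, and the same holds for $H_Z$. So if $n\ge m$ and an open $U\subseteq X_n$ lies in one of these two sets, then so does $\widetilde U$.

Apply this to $Z^\circ$, to $X_m\setminus Z$, and to the interiors of all pieces of level greater than $m$. These sets cover $G_Z\cup H_Z$, which proves the claim.

In particular $V$ is closed, since its complement is the union of the sets $G_Z$.

**Claim 2.** *An infinite set $C\subseteq X$ whose pairs are all linked lies in one piece.*

Consider $V$ together with the pieces $Z\neq V$ for which $C\cap G_Z\ne\emptyset$. For each such $Z\ne V$, Lemma 2.1 shows that $C$ lies in the union of $G_Z$ and the two terminals of $Z$.

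These pieces form a chain. Indeed, if neither of $Z,Z'$ is below the other, then $G_{Z'}$ misses both $G_Z$ and the terminals of $Z$. The chain is finite, because some $X_n$ contains three points of $C$, while $G_Z\cap X_n=\emptyset$ for pieces of level greater than $n$.

Let $Z$ be the member of the chain of greatest level. Then $C$ misses $G_{Z'}$ for every child $Z'$ of $Z$. Hence $C\subseteq Z$, proving the claim.

Now let $f:X\to X$ be continuous. Call two distinct points *adjacent* if they lie in a common piece.

**Claim 3.** *If $a,b$ are adjacent and $f(a)\neq f(b)$, then $f$ either fixes both points or maps both into $V$.*

Consider a piece $B_j$ attached at this pair. Its image is connected and has at least two points, so it is infinite. All pairs in the image are linked. By Claim 2, the image lies in a piece, which by (Y2) is not a copy of $Y$. If that piece is some $B_i$, Theorem A gives $i=j$, and $f$ fixes $B_j$ pointwise. Otherwise the piece is $V$.

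**Claim 4.** *If $a,b$ are adjacent and $f(a)\ne f(b)$, then $f$ fixes both points.*

By Claim 3, we may assume $f(a),f(b)\in V$. By (Y1), a copy of $Y$ attached at this pair contains a point $y$ with $f(y)\notin V$. Apply Claim 3 to the pairs $a,y$ and $b,y$.

By Claim 4, the restriction of $f$ to each piece is either constant or the identity. A piece shares two points with each of its children, so the same alternative holds on all pieces, with the same value in the constant case. Thus $X$ is strongly rigid. Theorem B is proved. ∎

**Examples.** All pairs in $\mathbb K$ are linked, since the closure of a basic class modulo a squarefree number $b$ contains the multiples of $b$. Hence every countable Urysohn space embeds in a strongly rigid countable Hausdorff space.

So does the Golomb space, whose base consists of all coprime residue classes in $\mathbb N$. Each of its points lies in a nonzero class modulo a prime $p$. This open set has no nontrivial connected subset, because it splits into open classes modulo every $p^k$. As $\mathbb K$ is connected and locally connected, condition (2) follows. The Kirch space itself has no such embedding.

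## 6. Proof of Theorem C

A *structure* is a countable regular space $S$ with binary relations $R_1,R_2,\dots$. A *morphism* is a continuous map preserving each relation. We code a distinguished subset by its diagonal.

**Proposition 6.1.** *The category of structures is represented by countable connected Urysohn spaces, through a functor $M$ such that $M(S)$ is second countable whenever $S$ is.*

*Proof.* Let $R_0$ be equality, and let $\widehat S$ be the topological sum $\{p\}\sqcup\{q\}\sqcup(S\times\{0,1\})$. Give it the following coloured directed edges.

| Colour | Edges |
|---|---|
| $\alpha$ | $(p,q)$ |
| $\beta_i$, $i=0,1$ | $(p,(s,i))$ for $s\in S$ |
| $\gamma_i$, $i=0,1$ | $(q,(s,i))$ for $s\in S$ |
| $\rho_n$, $n\ge0$ | $((s,0),(t,1))$ for $(s,t)\in R_n$ |

Assign distinct spaces $L_j$ to the colours, and make them types as in Lemma 4.2. Make these choices independently of $S$. Attach the appropriate type at each edge, and put $M(S)=\widehat S^{\,+}$. This space is Urysohn by Lemma 4.2. It is connected because the graph and the types are connected. Lemma 4.1 gives the assertion about second countability.

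A morphism $\varphi:S\to S'$ induces a continuous colour-preserving map $\widehat\varphi:\widehat S\to\widehat{S'}$. Extend it canonically over the attached copies to obtain $M(\varphi)$. The preimage of $U[A]$ is $(\widehat\varphi^{-1}[U])[A]$, and the preimage of an open subset of an interior is a union of such sets. So $M(\varphi)$ is continuous. It fixes $p$ and $q$, and is therefore nonconstant. Clearly $M$ is a faithful functor.

Conversely, let $f:M(S)\to M(S')$ be continuous. By Lemma 4.2, each attached copy is either collapsed to a point or mapped canonically onto a copy of the same colour.

Suppose $f(p)=f(q)=c$. If some $v=(s,i)$ had $f(v)\ne c$, neither the copy at $(p,v)$ nor the copy at $(q,v)$ would be collapsed. This would force both $c=p$ and $c=q$. So $f$ is constant on $\widehat S$, and hence on every copy.

Otherwise the $\alpha$-copy is not collapsed, so $f$ fixes $p$ and $q$. For $v=(s,i)$, at least one of the copies at $(p,v)$ and $(q,v)$ is not collapsed. Thus $f(s,i)=(\varphi_i(s),i)$ for continuous maps $\varphi_i:S\to S'$. Now the ends of every edge have distinct images, so no copy is collapsed. The colour $\rho_0$ gives $\varphi_0=\varphi_1$. The other colours $\rho_n$ show that this map is a morphism, and $f=M(\varphi_0)$. ∎

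**Proposition 6.2.** *Suppose a category has at most $2^{\aleph_0}$ objects and a faithful functor $|\cdot|$ to countable sets. Then it has a full and faithful functor to structures.*

*Proof.* Adding a base point, we may assume each $|\mathsf a|$ is nonempty. Choose surjections $e_{\mathsf a}:\mathbb N\to|\mathsf a|$ and pairwise distinct sequences $r_{\mathsf a}\in\{0,1\}^{\mathbb N}$.

Let $\Sigma_{\mathsf b}$ be the set of nonempty finite sequences in $\{0,1\}\times|\mathsf b|$. For an object $\mathsf a$ and a function $f:|\mathsf a|\to|\mathsf b|$, let $C(\mathsf a,f)\subseteq\Sigma_{\mathsf b}$ be the set of nonempty finite initial segments of
$$\big(r_{\mathsf a}(n),\,f(e_{\mathsf a}(n))\big)_{n\in\mathbb N}.$$
For fixed $\mathsf b$, distinct pairs $(\mathsf a,f)$ give distinct sequences, and hence almost disjoint sets.

Put $S_{\mathsf b}=|\mathsf b|\sqcup\Sigma_{\mathsf b}\sqcup\{\infty\}$, with all points except $\infty$ isolated. A set containing $\infty$ is open if it contains all but finitely many elements of $C(\mathsf a,|\varphi|)$ for every morphism $\varphi:\mathsf a\to\mathsf b$. This is a countable regular space.

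Distinguish the subsets $|\mathsf b|$ and $\{\infty\}$. For each binary word $u$ and each $1\le k\le|u|$, add the relation that joins every sequence $((u_1,b_1),\dots,(u_{|u|},b_{|u|}))$ to $b_k$. The relation-preserving maps $S_{\mathsf a}\to S_{\mathsf b}$ are exactly the maps $S_f$ induced coordinatewise by functions $f:|\mathsf a|\to|\mathsf b|$.

If $f=|\varphi|$, then $S_f$ maps each $C(\mathsf c,|\psi|)$ bijectively onto $C(\mathsf c,|\varphi\psi|)$. So $S_f$ is continuous.

Conversely, suppose $S_f$ is continuous. The set $C(\mathsf a,\mathrm{id})$ converges to $\infty$, so its image $C(\mathsf a,f)$ does too. If $f$ were not of the form $|\varphi|$ for a morphism $\varphi:\mathsf a\to\mathsf b$, almost disjointness would make the complement of $C(\mathsf a,f)$ a neighbourhood of $\infty$. This is a contradiction. ∎

**Proof of Theorem C.** In each part, necessity follows by passing to underlying sets. Sufficiency in (1) follows by composing the functors of Propositions 6.2 and 6.1. Parts (2) and (3) follow by taking a category with one object.

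For the second-countability assertions, it suffices by Proposition 6.1 to find discrete structures with the required endomorphisms or automorphisms.

A countable monoid, equipped with the graphs of its right multiplications, has exactly its left multiplications as endomorphisms.

For a closed submonoid $\Lambda\subseteq\mathbb N^{\mathbb N}$, take the disjoint union of $\mathbb N$ and all the sets $\mathbb N^n$. Equip it with the graphs of the projections $\mathbb N^n\to\mathbb N$, and distinguish the set of initial segments of members of $\Lambda$. Endomorphisms correspond to functions $f:\mathbb N\to\mathbb N$ that preserve this set when applied coordinatewise. Every $f\in\Lambda$ does so. Conversely, applying such an $f$ to the initial segments of the identity shows that $f\in\overline\Lambda=\Lambda$.

Finally, a closed subgroup of $\operatorname{Sym}(\mathbb N)$ is the group of units of its closure in $\mathbb N^{\mathbb N}$. ∎

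## 7. Proof of Theorem D

Code a second-countable topology on $\mathbb N$ by a sequence of subbasic sets, that is, by a point of $(2^{\mathbb N})^{\mathbb N}$. The statement that a given bijection is a homeomorphism is Borel in the bijection and the codes. So homeomorphism is analytic.

Two Schauder bases $x=(x_n)$ and $y=(y_n)$ are *permutatively equivalent* if, for some permutation $\pi$, the assignment $x_n\mapsto y_{\pi(n)}$ extends to an isomorphism of their closed linear spans. We use the following result.

**Theorem** (Ferenczi–Louveau–Rosendal [FLR]). *Permutative equivalence is a complete analytic equivalence relation on the standard Borel space of Schauder bases, coded as subsequences of Pełczyński's universal basis.*

Let $E$ be the countable vector space of finitely supported rational sequences. A basis $x$ gives it the norm $\|v\|_x=\|\sum_n v_nx_n\|$. Let $S_x$ be the topological sum of $(E,\|\cdot\|_x)$ and the discrete set $E\times E$. Make it a structure using the graphs of the two projections and of addition $E\times E\to E$, and distinguish the set of standard basis vectors.

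An isomorphism $S_x\to S_y$ amounts to an additive homeomorphism $(E,\|\cdot\|_x)\to(E,\|\cdot\|_y)$ that permutes the standard basis vectors. Additive maps are $\mathbb Q$-linear, and such maps are continuous exactly when they are bounded. Therefore $S_x\cong S_y$ if and only if $x$ and $y$ are permutatively equivalent. By Proposition 6.1, this holds if and only if $M(S_x)$ and $M(S_y)$ are homeomorphic.

The underlying set and the relations of $S_x$ do not depend on $x$. Hence neither does the underlying set of $M(S_x)$, which we identify with $\mathbb N$. Starting with balls of rational radius in $E$ and the isolated singletons, the proof of Lemma 4.1 gives a countable base of $M(S_x)$ with a fixed index set. Membership of a given point in a given basic set is either independent of $x$ or determined by an inequality $\|v\|_x<r$.

Thus $x\mapsto M(S_x)$ is a Borel reduction. Its values are countable, connected, second-countable Urysohn spaces. ∎

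## References

[Bi] R. H. Bing, *A connected countable Hausdorff space*, Proc. Amer. Math. Soc. 4 (1953), 474.

[BS] T. Banakh and Y. Stelmakh, *Examples of strongly rigid countable (semi)Hausdorff spaces*, Topology Proceedings; arXiv:2211.12579.

[Co] H. Cook, *Continua which admit only the identity mapping onto non-degenerate subcontinua*, Fund. Math. 60 (1967), 241–249.

[dG] J. de Groot, *Groups represented by homeomorphism groups I*, Math. Ann. 138 (1959), 80–102.

[FLR] V. Ferenczi, A. Louveau and C. Rosendal, *The complexity of classifying separable Banach spaces up to isomorphism*, J. London Math. Soc. 79 (2009), 323–345; arXiv:math/0610289.

[Ga] S. Gao, *The homeomorphism problem for countable topological spaces*, Topology Appl. 139 (2004), 97–112.

[Ha] K. P. Hart, MathOverflow answer (2022), mathoverflow.net/a/434266.

[He] H. Herrlich, *Wann sind alle stetigen Abbildungen in Y konstant?*, Math. Z. 90 (1965), 152–154.

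[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Ki] A. M. Kirch, *A countable, connected, locally connected Hausdorff space*, Amer. Math. Monthly 76 (1969), 169–171.

[KR] V. Kannan and M. Rajagopalan, *Constructions and applications of rigid spaces, I*, Adv. Math. 29 (1978), 89–130.

[PT] A. Pultr and V. Trnková, *Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories*, North-Holland, 1980.

[Tr] V. Trnková, *Non-constant continuous mappings of metric or compact Hausdorff spaces*, Comment. Math. Univ. Carolinae 13 (1972), 283–295.

[Tz] V. Tzannes, *A Moore strongly rigid space*, Canad. Math. Bull. 34 (1991), 547–552.
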